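\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cM}{\mathcal M}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Whole}{\mathsf{Whole}}
\newcommand{\Tail}{\mathsf{Tail}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\cl}{cl}

\title{Line Trees and the Boundary of\\ Non-Adaptive Matroid Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every matroid has a $2$-competitive prophet inequality. When all thresholds are chosen before the first arrival, however, the best ratio is bounded on some classes of matroids and unbounded on others. Chawla, Goldner, Karlin and Miller asked where the boundary lies.

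We show that the only obstruction created by gluing matroids along small separations is a \emph{line tree}, a tree of rank-two uniform matroids. An arbitrary minor-closed class has a bounded ratio if and only if it omits some line tree and its highly connected members have a bounded ratio. No representability or unproved structural hypothesis is assumed. We determine the boundary completely for minor-closed classes of bounded branch-width, and for those of linear covering number: the ratio is $O(1)$ if a line tree is omitted, and $\Omega(\log r/\log\log r)$ in rank $r$ otherwise. The condition on highly connected members cannot be dropped in general, as we prove the same lower bound for binary and for transversal matroids.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online decision maker with an offline one. In the matroid version, items with independent values from known distributions arrive one at a time. Each is accepted or rejected on arrival, and the accepted set has to be independent in a given matroid. The benchmark is the expected value of the best independent set in hindsight.

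In rank one the optimal ratio is $2$~\cite{KS78}, and a threshold computed beforehand attains it~\cite{SC84}. Kleinberg and Weinberg~\cite{KW12} obtained the same ratio for every matroid, with thresholds that are recomputed after each acceptance. Thresholds act as prices in posted-price mechanisms~\cite{CHMS10}, so a seller who wants to publish one price list and never revise it needs a \emph{non-adaptive} algorithm.

Whether such an algorithm can be competitive depends on the matroid. Constant ratios are known for graphic~\cite{CGKM24,Jia26a}, laminar~\cite{Jia26a,Jia26b}, and regular and column-sparse matroids~\cite{PS26}. In contrast, Feldman, Svensson and Zenklusen~\cite{FSZ21} found gammoids on $n$ elements that force a ratio of $\Omega(\log n/\log\log n)$. Chawla et al.~\cite{CGKM24} therefore posed two problems: to locate the \textbf{boundary} of the matroids that admit a constant ratio, and to describe how the ratio decays as matroids become more complex.

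Jiang~\cite{Jia26a}, whose work is our starting point, showed that composing a small hard instance with itself raises the ratio for laminar and graphic matroids. In those classes the increase stops at a constant. We identify the one way in which composition along small separations can make the ratio unbounded, and we use this to answer the first problem for two broad families of classes.

\subsection{Our Results}

Table~\ref{tab:overview} lists the results, and Section~\ref{sec:classes} defines the classes. Throughout, $r$ in an asymptotic bound is the rank.

\begin{table}[ht]
\centering
\caption{Ratios of non-adaptive algorithms. The first three rows concern minor-closed classes.}
\label{tab:overview}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.25\linewidth}p{0.52\linewidth}l}
\toprule
Class & Ratio & \\
\midrule
arbitrary & $O(1)$ iff a line tree is omitted and the highly connected members have ratio $O(1)$ & Theorem~\ref{thm:main}\\
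bounded branch-width & $O(1)$ iff a line tree is omitted & Theorem~\ref{thm:dichotomy}\\
linearly coverable & $O(1)$ iff a line tree is omitted & Theorem~\ref{thm:dichotomy}\\
omitting no line tree & $\Omega(\log r/\log\log r)$ & Theorem~\ref{thm:line}\\
$\mathrm{GF}(q)$-representable & at least $3$~\cite{Jia26a} $\to$ $\Omega(\log r/\log\log r)$ & Theorem~\ref{thm:cones}\\
transversal & at least $2.179$~\cite{Jia26a} $\to$ $\Omega(\log r/\log\log r)$ & Theorem~\ref{thm:cones}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A single obstruction from gluing.}
A line tree starts from a line. Through several distinct points of it we draw new lines in independent directions, and then we repeat on the new lines. Deep line trees are hard, because cheap items that arrive early on the lower lines span the valuable lines above them. Our main theorem is a converse that holds for \emph{every} minor-closed class. If one line tree is missing, a constant ratio for the highly connected members extends to the whole class. The level of connectivity may be any fixed constant.

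\paragraph{Complete dichotomies.}
For classes of bounded branch-width, and for classes whose members are covered by $O(r)$ sets of bounded rank, line trees are the only obstruction. These classes may contain arbitrarily long lines and non-representable matroids. The result also bears on the second problem of Chawla et al. Within these families the ratio is either constant, or within a $\log\log r$ factor of the $O(\log r)$ bound known for all matroids~\cite{CHMS10}.

\paragraph{The method.}
We give a process that repeatedly peels parts off a weighted matroid and discards a constant fraction of what it touches. If an element survives too many rounds, its history contains a deep line tree as a minor. Otherwise a constant fraction of the weight ends in pieces that barely interact, and each piece can be priced separately.

\paragraph{What remains open.}
We do not characterize the highly connected matroids with a bounded ratio, so the boundary problem is not settled for all classes. Our upper bounds are existential, and their constants are very large.

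\subsection{Related Work}

\paragraph{Non-adaptive thresholds.}
The closest work is by Pashkovich and Sayutina~\cite{PS26}. Assuming a structural hypothesis of Geelen, Gerards and Whittle, they obtain a constant ratio for each proper minor-closed class over a prime field. They combine algorithms along a decomposition by an argument that needs a finite field, and they ask whether representability can be avoided. Theorem~\ref{thm:main} shows that the assumption needed for gluing is the absence of a line tree. The growth rate $\log/\log\log$ in our lower bounds is that of~\cite{FSZ21}. We claim no novelty for it; we need it to hold for every line tree. If the algorithm may also tighten the feasibility constraint, every matroid has a constant ratio~\cite{FSZ21}, and in fact ratio $2$~\cite{KP26}.

\paragraph{Matroid structure.}
Covering numbers measure density in classes with long lines~\cite{Gee08,GN15}. Geelen~\cite{Gee08} conjectured that a minor-closed class has linear covering number as soon as it omits a uniform, a graphic and a bicircular matroid. We do not use this conjecture. Our spread sets are a weighted relative of the firm sets of Geelen and Nelson~\cite{GN15}. Lemma~\ref{lem:fragment} adapts the minimal-fragment argument familiar from Mader's work on highly connected subgraphs~\cite{Mad72}.

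\section{Preliminaries}

\subsection{Matroids}

We follow Oxley~\cite{Oxl11}, and write $r$ for rank and $\cl$ for closure. It is convenient to keep the elements of $C$ in $M/C$ as loops. Loops are ignored when deciding membership in a class. The \emph{local connectivity} of two sets is
\[
\sqcap_M(A,B)=r(A)+r(B)-r(A\cup B).
\]
It is monotone in each argument. Sets are \emph{mutually skew} if the rank of their union is the sum of their ranks. The following is immediate from the definitions.

\begin{fact}\label{fact:skew}
Let $J$ be independent in $M/B$. Then contracting $J$ changes the rank of no subset of $B$. If moreover $J\subseteq A$, then $\sqcap_{M/J}(A,B)=\sqcap_M(A,B)$.
\end{fact}

\subsection{Matroid Classes}\label{sec:classes}

\begin{definition}[Line tree]
Let $d\ge1$ and $K\ge2$. A \emph{$(d,K)$-line tree} is a matroid whose ground set is partitioned into sets $\Lambda_v$, indexed by the nodes of the complete $K$-ary tree with $d$ levels, such that:
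\begin{enumerate}[label=(L\arabic*),nosep]
\item each $\Lambda_v$ is a $K$-point line, that is, a copy of $U_{2,K}$;
\item if $w\neq w'$ are children of $v$, then $r(\Lambda_v\cup\Lambda_w)=3$ and $\Lambda_v\subseteq\cl(\Lambda_w\cup\Lambda_{w'})$;
\item the rank of the matroid is the number of nodes plus one.
\end{enumerate}
A class \emph{omits a line tree} if, for some $d$ and $K$, it contains no $(d,K)$-line tree.
\end{definition}

Iterated $2$-sums of rank-two uniform matroids give examples for all $d$ and $K$.

\begin{definition}[High connectivity]
A matroid is \emph{almost $k$-connected} if it has a set $Y$ of at most $2k$ elements with the following property. For every partition $(A,B)$ of the ground set with $\sqcap(A,B)<k$, one of $A\cup Y$ and $B\cup Y$ is spanning.
\end{definition}

The case $Y=\emptyset$ is vertical $(k+1)$-connectivity.

\begin{definition}[Branch-width]
A matroid has \emph{branch-width} at most $w$ if its elements can be placed at the leaves of a tree of maximum degree three so that every edge induces a partition $(A,B)$ with $\sqcap(A,B)<w$.
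\end{definition}

\begin{definition}[Linear covering number]
A class is \emph{linearly coverable} if there are $a,c\ge1$ such that every member of rank $r\ge1$ is a union of at most $cr$ sets of rank at most $a$.
\end{definition}

\subsection{Non-Adaptive Algorithms}

Each item $e$ has an independent nonnegative value $X_e$ of finite mean, and $\opt$ is the largest total value of an independent set. A non-adaptive algorithm picks thresholds $T_e\in[0,\infty]$ before seeing any value. Call $e$ \emph{active} if $X_e\ge T_e$. Every active item that keeps the accepted set independent is accepted. Equivalently,
\begin{equation}\label{eq:accept}
\text{$e$ is accepted iff it is active and not spanned by the earlier active items.}
\end{equation}

A matroid is \emph{$\rho$-easy} if, for all distributions and every arrival order, some thresholds give $\E[\opt]\le\rho\E[\alg]$. A class has \emph{bounded ratio} if all its members are $\rho$-easy for one $\rho$. The thresholds may depend on the order. All results and proofs also hold if one choice of thresholds must serve every order. Random thresholds are mixtures of deterministic ones, so our lower bounds apply to them too.

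By~\eqref{eq:accept}, restrictions of a $\rho$-easy matroid are $\rho$-easy. We also use the single-item inequality.

\begin{fact}[\cite{SC84,KW12}]\label{fact:single}
Under the common threshold $\frac12\E[\max_e X_e]$, the first active item has expected value at least $\frac12\E[\max_e X_e]$. Hence a matroid of rank at most $a$ is $2a$-easy.
\end{fact}

\section{Lower Bounds}

In this section each item has one positive value and is otherwise worth zero. An item is \emph{open} if its threshold is at most its positive value, and \emph{present} if it is open and takes that value. By~\eqref{eq:accept}, an item contributes only if it is present and not spanned by the earlier present items.

\subsection{The Basic Obstruction: Line Trees}

\begin{theorem}\label{thm:line}
Let $d\ge2$ and $K=d^3$. Every $(d,K)$-line tree has an instance on which each non-adaptive algorithm has ratio at least $d/38$. This is $\Omega(\log r/\log\log r)$.
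\end{theorem}

\begin{proof}
\textbf{Construction.} Number the levels $0,\dots,d-1$ from the root. An item on level $j$ has value $K^{-j}$ with probability $1/K$. Deeper levels arrive first. The rank is at most $d^{3d}$.

\smallskip\noindent\textbf{Prophet value.} List the lines level by level from the root. By (L2) each line after the first raises the rank by at most one, so by (L3) it raises the rank by exactly one. Hence at least $K-1$ of its items are not spanned by the preceding lines. Taking at most one such item from each line gives an independent set. So $\E[\opt]\ge d\,(1-(1-1/K)^{K-1})\ge d/2$.

\smallskip\noindent\textbf{Non-adaptive algorithms.} Let $\sigma_v$ be the fraction of $\Lambda_v$ that is open. Say that $v$ is \emph{full} if the present items in its subtree span $\Lambda_v$, and let $\pi_v$ be the probability of this event. Two present items on $\Lambda_v$ suffice. So if $s\ge1$ of its items are open, then $\pi_v\ge (s-1)^2/(2eK^2)$. Therefore
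\[
\sigma_v\le3\sqrt{\pi_v}+1/K .
\]
Let $u_v$ be the probability that fewer than two children of $v$ are full. If two are full, then by (L2) the line $\Lambda_v$ is spanned before it arrives. Thus $\pi_v\ge1-u_v$ and $\E[\alg]\le G_{\rm root}$, where
\[
G_v=\sigma_vu_v+\frac1K\sum_{w\text{ child of }v}G_w .
\]
We show by induction that $G_v\le3\sqrt{\pi_v}+16h/d$ when the subtree of $v$ has $h$ levels. Put $\mu=\sum_w\pi_w$. If $\mu\le d$, which includes the leaves, then concavity gives $\frac1K\sum_w\sqrt{\pi_w}\le1/d$. Hence
\[
G_v\le3\sqrt{\pi_v}+1/K+3/d+16(h-1)/d .
\]
Now let $\mu>d$. The children are full independently, so Chebyshev's inequality gives $u_v\le\mu/(\mu-1)^2\le4/d$. Hence
\[
G_v\le u_v+3+16(h-1)/d\le3\sqrt{\pi_v}+4u_v+16(h-1)/d .
\]
The claim holds in both cases, and so $\E[\alg]\le19$.
\end{proof}

\subsection{Finite Fields and Transversal Matroids}

Binary matroids have no $4$-point line, so they omit a line tree. The next result shows that this alone does not give a bounded ratio.

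\begin{theorem}\label{thm:cones}
For every prime power $q$, the matroids representable over $\mathrm{GF}(q)$ force a ratio of $\Omega(\log r/\log\log r)$. So do the transversal matroids.
\end{theorem}

\begin{proof}
\textbf{Construction.} Let $d\ge2$ and $K=d^4$. Layer $j\in[d]$ introduces $K^j$ new unit vectors. Let $V_j$ be the span of the unit vectors of layers $1,\dots,j$, with $V_0=\{0\}$, so that $\dim V_j\le2K^j$. Each unit vector $b$ of layer $j$ has a \emph{cone} of $n_j$ items $b+v$ with $v\in V_{j-1}$. Over $\mathrm{GF}(q)$ we take every $v\in V_{j-1}$. In the transversal case we take $n_j=2d$ real vectors $v$, with all coordinates of all these vectors algebraically independent. The resulting matroid is the transversal matroid of its support pattern. An item of layer $j$ has value $K^{-j}$ with probability $1/n_j$. The layers arrive in the order $d,\dots,1$.

\smallskip\noindent\textbf{Prophet value.} A set with at most one item from each cone is independent, so $\E[\opt]\ge(1-1/e)d$.

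\smallskip\noindent\textbf{Non-adaptive algorithms.} The layers in which less than a $2/d$ fraction is open contribute at most $2$ in total. Let $j$ be the first other layer to arrive, if there is one. It contributes at most $1$. Suppose $j\ge2$ and put $n=n_j$. At least $K^j/d$ of its cones have $n/d$ or more open items.

Reveal these cones one by one. Let $W$ be the span of the present items seen so far, and let $t$ be the codimension of $W\cap V_{j-1}$ in $V_{j-1}$. Suppose $t>\log_2(2d)$. In both constructions, each coset of $W\cap V_{j-1}$ then contains at most $n/(2d)$ items of the next cone. So that cone has at least $n^2/(4d^2)$ open pairs whose difference is not in $W$. With probability at least $1/(4ed^2)\ge1/(11d^2)$ its positive items are exactly such a pair, and then $t$ drops.

The expected number of cones revealed while $t>\log_2(2d)$ is thus at most $22d^2K^{j-1}$. By Markov's inequality we end with $t>\log_2(2d)$ with probability at most $22/d$. In that event the later layers contribute at most $d$ in expectation. Otherwise they contribute at most $\log_2(2d)/K\le1$. Hence $\E[\alg]\le26$, while the rank is at most $2d^{4d}$.
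\end{proof}

\section{Classes That Omit a Line Tree}\label{sec:upper}

\subsection{From Peeling to Thresholds}

All our upper bounds follow from one property. It asks for a flat outside which much of the weight lies in easy, weakly attached parts. The flat itself may hold almost all of the weight.

\begin{definition}
Let $k\ge1$ be an integer, $\gamma\in(0,1]$ and $\rho\ge1$. A class is \emph{$(k,\gamma,\rho)$-peelable} if, for every member $N$ of positive rank and all positive weights $y$, there are flats $Z\ne E(N)$ and $G_1,\dots,G_n$ such that:
\begin{enumerate}[nosep]
\item the $G_i$ are mutually skew in $N/Z$, and $\sqcap_N(G_i,Z)\le k$ for each $i$;
\item each $N|(G_i\setminus Z)$ is $\rho$-easy;
\item $\sum_iy(G_i\setminus Z)\ge\gamma\,y(E(N)\setminus Z)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:peel}
A peelable minor-closed class that omits a line tree has bounded ratio.
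\end{theorem}

The theorem rests on the following decomposition, which we prove in Section~\ref{sec:process}.

\begin{lemma}\label{lem:decomp}
Let $\cM$ be a $(k,\gamma,\rho)$-peelable minor-closed class with no $(d,K)$-line tree. There is $\delta=\delta(k,\gamma,d,K)>0$ with the following property. For every loopless $M\in\cM$ and all positive weights $y$, some set $S$ with $y(S)\ge\delta\,y(E(M))$ can be partitioned into pieces $Q$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $M|Q$ is $\rho$-easy;
\item $S\setminus Q$ spans no element of $Q$;
\item $\sqcap_M(Q,S\setminus Q)\le k$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:peel}}
Let $y_e$ be the expected value that the prophet collects from $e$. Apply Lemma~\ref{lem:decomp} to the items with $y_e>0$, and give every item outside $S$ the threshold $\infty$. Fix a piece $Q$ and let $\mu=\E[\max_{e\in Q}X_e]$. We have two options for $Q$, and their guarantees do not depend on the thresholds of the other pieces.

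The first option is the common threshold $\mu/2$. By (ii) the first active item of $Q$ is accepted, so we earn at least $\mu/2$.

The second option uses the thresholds from (i) for the order induced on $Q$. Run on $M|Q$ alone, they earn at least $y(Q)/\rho$ by accepting $r(R)$ items, where $R$ is the set of active items of $Q$. Exactly $r_{M/(S\setminus Q)}(R)\ge r(R)-k$ of these items are not spanned by $S\setminus Q$ together with the earlier items of $R$. By~\eqref{eq:accept}, those items are accepted in the real run. So we earn at least $y(Q)/\rho-k\mu$.

The better option earns at least $y(Q)/((2k+1)\rho)$. Summing over the pieces gives the ratio $(2k+1)\rho/\delta$.
\end{proofof}

\subsection{The Peeling Process}\label{sec:process}

\paragraph{Parameters.}
Let $a=2k$, $m=2K+a+3$ and $n_0=ma+1$. Let $H=H(a)$, where $H(0)=1$ and $H(b)=d(H(b-1)+1)+1$. Put $P=k(3H+1)$ and $\xi_p=(k+3)^p\eps$. Choose $\eps>0$ so small that
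\[
\xi_P\le\min\{\gamma/(4k),\,2^{-n_0-3}\},
\qquad\text{and put}\qquad
\lambda=\frac{4P}{\gamma\,\eps^{3k+2}} .
\]

\paragraph{Spread sets.}
A set $B$ is \emph{$\xi$-spread} in a matroid if $y(B\cap F)\le\xi\,y(B)$ for every flat $F$ that does not contain $B$. Contraction preserves this property, since it creates no new flats.

\begin{lemma}[Thinning]\label{lem:thin}
Take a nonempty family of disjoint $\xi$-spread sets whose union has rank at most $b$. Some subfamily carries at least an $\eps^{b+1}$ fraction of the weight and has a $(\xi+\eps)$-spread union. It can be chosen so that it either has one member, or is \emph{light}, meaning that each member has less than an $\eps$ fraction of its weight.
\end{lemma}

\begin{proof}
While some subfamily has at least an $\eps$ fraction of the weight and a union of smaller rank, pass to it. This happens at most $b$ times. Now consider a flat that does not contain the union. The members inside it have less than an $\eps$ fraction of the weight, and it contains at most a $\xi$ fraction of each other member. Finally, if the family is not light, pass to its heaviest member.
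\end{proof}

\paragraph{The state.}
We maintain a set $C$, the matroid $N=M/C$, and a family of disjoint \emph{bundles} with union $S$. Each bundle $B$ has a \emph{level} $\ell(B)$ and a linear order on its elements. It is \emph{dead} if $r_N(B)=0$, and \emph{live} otherwise. Initially $C=\emptyset$ and the bundles are the singletons, at level $-1$. The \emph{progress} of a dead bundle is $P$, and that of a live bundle is
\[
p(B)=k(\ell(B)+1)+k-r_N(B).
\]
There are three invariants.
\begin{enumerate}[label=(I\arabic*),nosep]
\item Each live bundle $B$ has rank at most $k$ and is $\xi_{p(B)}$-spread in $N$.
\item Each live bundle has level less than $3H$, and hence $0\le p(B)<P$.
\item $\sum_B\lambda^{p(B)}y(B)\ge y(E(M))$.
\end{enumerate}
While a live bundle exists, we perform the following round.

\paragraph{Step 1: groups.}
Give each $e\in B$ the weight $z_e=\lambda^{p(B)}y_e$, and peel $N|S$ with these weights to obtain $Z,G_1,\dots,G_n$. Call $B$ \emph{exposed} if $B\not\subseteq Z$, and let $w$ be the total $z$-weight of the exposed bundles. By (I1) we have $z(S\setminus Z)\ge w/2$. So the sets $G_i\setminus Z$ have total $z$-weight at least $\gamma w/2$.

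Elements taken from different sets $G_i\setminus Z$ are independent, so a bundle meets at most $k$ of these sets. If a bundle lies in no $G_i$, then they contain at most a $k\xi_P\le\gamma/4$ fraction of it. Hence the exposed bundles that lie in some $G_i$ have $z$-weight at least $\gamma w/4$. Each of them lies in only one $G_i$.

For each $i$, sort the exposed bundles in $G_i$ by their progress, and call the class of largest $z$-weight the \emph{group} of $G_i$. The groups have total $z$-weight at least $\gamma w/(4P)$. The bundles of a group have the same level. We carry out Steps 2 and 3 separately for each nonempty group.

\paragraph{Step 2: stages.}
We choose sets $J_1,J_2,\dots$, and write $J_{<s}$ and $J_{\le s}$ for their partial unions. Suppose some bundle of the group has positive rank in $N/(Z\cup J_{<s})$. Take such a bundle $B$ of least positive rank. Let $\mathcal T_s$ consist of the bundles of the group that have positive rank in this matroid and are spanned there by $B$. By the choice of $B$, they all span the same flat of $N/(Z\cup J_{<s})$.

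Since $\sqcap_N(G_i,Z)\le k$, the union of $\mathcal T_s$ has rank at most $2k$ in $N/J_{<s}$. Thin $\mathcal T_s$ in $N/J_{<s}$, and call the union $Y_s$ of the resulting subfamily a \emph{stage}. Pick any bundle in $Y_s$. Let $J_s$ be its basis in $N/(Z\cup J_{<s})$ chosen greedily along its order. Thus
\[
1\le|J_s|\le k\qquad\text{and}\qquad Y_s\subseteq\cl_N(Z\cup J_{\le s}).
\]
When this ends, $J=\bigcup_sJ_s$ is a basis of the group in $N/Z$. So the group has rank at most $k$ in $N/J$.

\paragraph{Step 3: the new bundle.}
Thin the family of stages in $N/J$. The union of the stages that are kept is the new bundle. Order it stage by stage, preserving the order within each old bundle. There are three possible outcomes, and they change the level as follows.

\begin{center}
\begin{tabular}{lccc}
\toprule
& \multicolumn{3}{c}{old level modulo $3$}\\
The new bundle is & $0$ & $1$ & $2$\\
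\midrule
(a) a light family of stages & $+1$ & $+1$ & $+1$\\
(b) one stage, which is a light family of old bundles & $+1$ & $+2$ & $+1$\\
(c) one old bundle & $+1$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

To finish the round, replace the exposed bundles by the new bundles, and add the set $J$ of every group to $C$.

\medskip
The level rule is designed to make the next lemma true. This is the only place where we use the absence of line trees. Its proof is in Appendix~\ref{app:levels}.

\begin{lemma}\label{lem:levels}
Every round preserves (I2).
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:decomp}}
The elements added to $C$ in a round are independent in $N/Z$. So the bundles that are not exposed keep their ranks, and they remain spread.

Consider a group of progress $p$. Its new bundle has rank at most $k$ and is $(\xi_p+2\eps)$-spread. Its progress is at least $p+1$, because either it is dead, or its level has increased, or outcome (c) has lowered its rank. This gives (I1). The two thinnings keep at least an $\eps^{3k+2}$ fraction of each group. So the new bundles contribute at least $\lambda\eps^{3k+2}\gamma w/(4P)=w$ to the sum in (I3), which is therefore preserved.

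Every exposed element is discarded or gains progress, so the process stops. At that point all bundles are dead, and (I3) gives $y(S)\ge\lambda^{-P}y(E(M))$.

Call an element \emph{fresh} until it is first exposed. The elements that stay fresh through a round lie in $Z$. Hence $C$ is always independent modulo the set of fresh elements, and $N$ agrees with $M$ on that set. A \emph{piece} is a new bundle made from a group of fresh singletons. Bundles are never split, so the final $S$ is a disjoint union of pieces.

Let $Q\subseteq S$ be a piece, and consider the round that created it. Then $Q\subseteq G_i\setminus Z$ for some $i$, and $M|Q=N|Q$. This gives (i). The final set $S\setminus Q$ lies in $Z\cup\bigcup_{i'\ne i}G_{i'}$. So by skewness, every $A\subseteq Q$ satisfies
\[
r_{M/(S\setminus Q)}(A)\ge r_{N/Z}(A).
\]
Taking $A$ to be a singleton gives (ii). Taking $A=Q$ gives (iii), since $r_{N/Z}(Q)\ge r_N(Q)-k=r_M(Q)-k$.
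\end{proofof}

\subsection{Arbitrary Minor-Closed Classes}

\begin{theorem}\label{thm:main}
Let $\cM$ be a minor-closed class of matroids and let $k\ge1$. Then $\cM$ has bounded ratio if and only if it omits a line tree and its almost $k$-connected members have bounded ratio.
\end{theorem}

\begin{lemma}\label{lem:fragment}
Every matroid $N$ of positive rank has a flat $Z$ with nonempty complement $D$ such that $\sqcap_N(D,Z)\le2k$ and $N|D$ is a restriction of an almost $k$-connected minor of $N$.
\end{lemma}

\begin{proof}
Let $E=E(N)$. Choose $D$ inclusion-minimal among the nonempty sets whose complement $Z$ is a flat with $\sqcap_N(D,Z)\le2k$. The set of all non-loops is a candidate.

Contract a basis of $Z$ in $N/D$. This leaves $N|D$ unchanged, makes $D$ spanning, and reduces the rank of $Z$ to at most $2k$. Keep a basis $Y$ of $Z$ and delete the rest of $Z$. Call the result $N'$. For $A\subseteq D$ we have
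\[
\sqcap_{N'}\bigl(A,(D\setminus A)\cup Y\bigr)=\sqcap_N(A,E\setminus A),
\]
and $(D\setminus A)\cup Y$ spans $N'$ exactly when $E\setminus A$ spans $N$.

Let $(A',B')$ be a partition of $D\cup Y$ with $\sqcap_{N'}(A',B')<k$. By symmetry we may assume $|A'\cap Y|\le k$. Put $A=A'\cap D$. Moving one element across a partition changes its connectivity by at most one, so $\sqcap_N(A,E\setminus A)<2k$. If $E\setminus A$ spans $N$, then $B'\cup Y$ spans $N'$. Otherwise $E\setminus\cl(E\setminus A)$ is a candidate contained in $A$. Minimality then gives $A=D$, so $A'$ spans $N'$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Necessity follows from Theorem~\ref{thm:line}. For sufficiency, let the almost $k$-connected members be $\rho$-easy. Lemma~\ref{lem:fragment}, with the single flat $G_1=\cl(D)$, shows that $\cM$ is $(2k,1,\rho)$-peelable. Now apply Theorem~\ref{thm:peel}.
\end{proofof}

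\subsection{Two Complete Dichotomies}

\begin{theorem}\label{thm:dichotomy}
Let $\cM$ be a minor-closed class that has bounded branch-width or is linearly coverable. If $\cM$ omits a line tree, then it has bounded ratio. Otherwise its members of rank at most $r$ force a ratio of $\Omega(\log r/\log\log r)$.
\end{theorem}

Call nonempty sets $R_1,\dots,R_b$ \emph{triangular over} a flat $Z$ if no element of $R_l$ is spanned by $Z\cup R_1\cup\dots\cup R_{l-1}$.

\begin{lemma}\label{lem:triangular}
Suppose $R_1,\dots,R_b$ are triangular over $Z$ and each has rank at most $a$ in $N/Z$. Then there is a flat $Z'\supseteq Z$ such that at least $2^{-a}b$ of the sets are disjoint from $Z'$ and mutually skew in $N/Z'$.
\end{lemma}

\begin{proof}
We use induction on $a$. If $a=1$, all the sets are mutually skew in $N/Z$. Otherwise take a maximal subfamily that is mutually skew in $N/Z$. We may assume it has fewer than $2^{-a}b$ members. Its union $U$ then has rank at most $a2^{-a}b\le b/2$ in $N/Z$. By maximality, every $R_l$ has rank at most $a-1$ in $N/(Z\cup U)$.

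Suppose an element of $R_l$ is spanned by $Z\cup U\cup R_1\cup\dots\cup R_{l-1}$. Then contracting $R_l$ lowers the rank of $U$ in $N/(Z\cup R_1\cup\dots\cup R_{l-1})$. This can happen for at most $b/2$ indices. The other sets are triangular over $\cl(Z\cup U)$, and induction applies to them.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:dichotomy}}
The lower bound is Theorem~\ref{thm:line}. So assume that $\cM$ omits a line tree.

\smallskip\noindent\textbf{Branch-width at most $w$.}
Let $N\in\cM$ be almost $w$-connected. At each edge of a branch decomposition of width at most $w$, one side has corank at most $2w$, so the other side has rank less than $3w$. Orient the edge away from a side of rank less than $3w$. At a sink of the tree, we see that $r(N)<9w$. By Fact~\ref{fact:single}, Theorem~\ref{thm:main} applies.

\smallskip\noindent\textbf{Linearly coverable with constants $a,c$.}
We show that $\cM$ is peelable. Take $N\in\cM$ of rank $r\ge1$, with ground set $E$ and weights $y$. Partition $E$ into at most $cr$ parts of rank at most $a$.

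Start with $Z_0=\cl(\emptyset)$. In step $l$, choose a part $A$ maximizing $y(A\setminus Z_{l-1})$, and put $R_l=A\setminus Z_{l-1}$ and $Z_l=\cl(Z_{l-1}\cup R_l)$. We reach $E$ after at least $r/a$ steps. The weights $y(R_l)$ are non-increasing. For an integer $j$, let $b_j$ count the steps with $2^{j-1}<y(R_l)\le2^j$. When $b_j>0$, let $Z^j$ be the flat just before the first of these steps.

Fix a part $A$. The set $A\setminus Z_l$ takes at most $a$ nonempty values, since the rank of $A$ in $N/Z_l$ drops whenever this set changes. Also $y(A\setminus Z^j)\le2^j$. Summing a geometric series for each value gives $\sum_j2^{-j}y(A\setminus Z^j)\le2a$. Summing over the parts,
\[
\sum_{j:\,b_j>0}2^{-j}\,y(E\setminus Z^j)\le2acr\le2a^2c\sum_jb_j .
\]
So some $j$ with $b_j>0$ has $y(E\setminus Z^j)\le2a^2c\,b_j2^j$. Apply Lemma~\ref{lem:triangular} to the corresponding $b_j$ sets $R_l$, which are triangular over $Z^j$. We get a flat $Z\supseteq Z^j$ and sets outside it that are mutually skew in $N/Z$ and have total weight at least $2^{-a}b_j2^{j-1}$. Let the $G_i$ be their closures, which have rank at most $a$. This shows that $\cM$ is $(a,\,1/(2^{a+2}a^2c),\,2a)$-peelable, and Theorem~\ref{thm:peel} applies.
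\end{proofof}

\section{Conclusion and Open Problems}

In a minor-closed class, an unbounded cost of non-adaptivity comes either from line trees or from highly connected members. For bounded branch-width and for linear covering number, it always comes from line trees. We leave two questions.
\begin{enumerate}
\item Which highly connected matroids are hard? In particular, does a minor-closed class have bounded ratio once it omits a line tree and a member of each family constructed in Theorem~\ref{thm:cones}?
\item Our upper bound grows very quickly with the depth $d$ of the omitted line tree, while the lower bound is linear in $d$. What is the true dependence, and can the thresholds be computed efficiently?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{CGKM24} S.~Chawla, K.~Goldner, A.~R. Karlin, and J.~B. Miller. Non-adaptive matroid prophet inequalities. In \emph{SAGT}, 2024. arXiv:2011.09406.
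\bibitem{CHMS10} S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.
\bibitem{FSZ21} M.~Feldman, O.~Svensson, and R.~Zenklusen. Online contention resolution schemes with applications to Bayesian selection problems. \emph{SIAM J. Comput.}, 2021.
\bibitem{Gee08} J.~Geelen. Some open problems on excluding a uniform matroid. \emph{Adv. Appl. Math.}, 2008.
\bibitem{GN15} J.~Geelen and P.~Nelson. Projective geometries in exponentially dense matroids, I. \emph{J. Combin. Theory Ser. B}, 2015.
\bibitem{Jia26a} T.~Jiang. On the cost of non-adaptivity in matroid prophet inequalities. arXiv:2607.02766, 2026.
\bibitem{Jia26b} T.~Jiang. Optimal non-adaptive prophet inequalities for laminar matroids. arXiv:2612.10729, 2026.
\bibitem{KP26} S.~Kalantarzadeh and K.~Pashkovich. Simple and almost non-adaptive $\frac12$-approximation for matroid prophet inequalities. arXiv:2607.20269, 2026.
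\bibitem{KW12} R.~Kleinberg and S.~M. Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.
\bibitem{KS78} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, 1978.
\bibitem{Mad72} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg}, 1972.
\bibitem{Oxl11} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.
\bibitem{PS26} K.~Pashkovich and A.~Sayutina. Non-adaptive prophet inequalities for minor-closed classes of matroids. \emph{Discrete Appl. Math.}, 2026. arXiv:2301.01700.
\bibitem{SC84} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Ann. Probab.}, 1984.
\end{thebibliography}

\appendix

\section{Deferred Proofs from Section~\ref{sec:upper}}

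We prove Lemma~\ref{lem:levels} through an intermediate structure that we call a tower. Appendix~\ref{app:towers} shows that a tall tower contains a line tree. Appendix~\ref{app:levels} shows that a bundle of high level contains a tall tower.

\subsection{Tall towers contain line trees}\label{app:towers}

\begin{definition}[Tower]
Let $D\subseteq O\subseteq E(M)$. Take a rooted tree with all leaves at depth $h$. Give each node $g$ sets $C_g\subseteq E_g\subseteq E(M)\setminus O$, where the sets $E_c$ of the children $c$ of $g$ are disjoint subsets of $E_g$. Write
\[
O_g=O\cup(E_{\rm root}\setminus E_g),\qquad C_g^-=\bigcup_{c\text{ child of }g}C_c,\qquad F_g=\bigl(M/(D\cup C_g^-)\bigr)|E_g .
\]
This is an \emph{$(a,m)$-tower of height $h$ over $(D,O)$} if (T1) holds at every node and (T2)--(T4) hold at every internal node:
\begin{enumerate}[label=(T\arabic*),nosep]
\item $C_g$ is independent in $M/O_g$;
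\item $F_g$ has rank at most $a$;
\item $E_c\not\subseteq\cl(C_c\cup O_g)$ for each child $c$ of $g$;
\item given at most $m$ proper flats of $F_g$ and at most $m$ children of $g$, some other child $c$ has an element of $E_c$ outside all these flats.
\end{enumerate}
\end{definition}

Conditions (T1) and (T3) survive when $O$ shrinks. Conditions (T2) and (T4) survive further contraction.

By (T1), if nodes $c$ have disjoint sets $E_c$, then $\bigcup_cC_c$ is independent modulo everything in $O\cup E_{\rm root}$ outside $\bigcup_cE_c$. So contracting $\bigcup_cC_c$ changes no rank there. In particular, for sets $A,B$ in that region, $B\subseteq\cl(A\cup\bigcup_cC_c)$ implies $B\subseteq\cl(A)$. We refer to this as \emph{privacy}. It remains true after contracting any subset of that region.

\begin{lemma}\label{lem:tower}
Let $m\ge2K+a+3$. A matroid with an $(a,m)$-tower of height $H(a)$ has a $(d,K)$-line tree as a minor.
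\end{lemma}

In this subsection we pass to $(M/D)|E_{\rm root}$, so that $D=O=\emptyset$. Given a set $\Lambda$ of rank two in a matroid $N$, write $\kappa_N(W)=\sqcap_N(W,\Lambda)$. Thus $W$ spans $\Lambda$ exactly when $\kappa_N(W)=2$. Contracting a set that is independent in $N/\Lambda$ never decreases $\kappa$.

The main step attaches a subtree to a line at a point that has not been used yet.

\begin{lemma}\label{lem:attach}
Let $g$ be a node, let $N=M/J_0$ with $J_0\subseteq O_g$, and let $\Lambda\subseteq O_g$ have rank two in $N$. Let $\mathcal A$ be a family of at most $K$ sets $A\subseteq O_g$, each with $\kappa_N(A)\ge1$. Suppose that $\kappa_N(E_g)=2$, and that $\kappa_N(E_t)=0$ for a descendant $t$ of $g$.

Then there are a node $u$ on the path from $g$ to $t$ and a set $J\subseteq E_g\setminus E_u$, independent in $N/\Lambda$, such that
\[
\kappa_{N/J}(E_u)=1\qquad\text{and}\qquad\kappa_{N/J}(E_u\cup A)=2\quad\text{for all }A\in\mathcal A .
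\]
\end{lemma}

\begin{proof}
We use induction on the length of the path. Let $p$ be the child of $g$ on the path. If $\kappa_N(E_p)=2$, apply induction to $p$. So assume $\kappa_N(E_p)\le1$.

Take a basis $I$ of $E_g$ in $N/(E_p\cup\Lambda\cup C_g^-)$. By (T2), $|I|\le a$. Call a child $c\ne p$ \emph{used} if $E_c$ meets $I$, and \emph{unused} otherwise. Let $J_1$ be the union of $I$ and the sets $C_c$ of the used children. By privacy, $J_1$ is independent in $N/(E_p\cup\Lambda)$. So $N'=N/J_1$ agrees with $N$ on $E_p\cup\Lambda$.

Let $R$ and $C_R$ be the unions of $E_c$ and of $C_c$ over the unused children. By (T4), $R$ spans $F_g$. Hence
\begin{equation}\label{eq:R}
\Lambda\cup E_g\subseteq\cl_{N'}(R\cup C_p),
\end{equation}
and privacy of $C_p$ gives $\Lambda\subseteq\cl_{N'}(R)$.

Let $\mathcal W$ consist of $\Lambda$, together with those of the sets $E_p$, $E_t$, $E_p\cup A$ and $E_t\cup A$ (for $A\in\mathcal A$) that do not span $\Lambda$ in $N'$. We claim that
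\[
R\not\subseteq\cl_{N'}(W\cup C_R)\qquad\text{for every }W\in\mathcal W.
\]
Suppose this fails. If $W\ne\Lambda$, then $W\cup C_R$ spans $\Lambda$, and by privacy so does $W$, a contradiction. If $W=\Lambda$, then~\eqref{eq:R} and privacy give $E_p\subseteq\cl_{N'}(\Lambda\cup C_p)$. The same then holds in $N$, contrary to (T3).

Each set $R\cap\cl_{N'}(W\cup C_R)$ therefore spans a proper flat of $F_g$. Indeed, if it spanned $F_g$, then by privacy of $C_g^-\setminus C_R$ it would span $R$ together with $C_R$. Since $|\mathcal W|\le2K+3$, condition (T4) gives an unused child $c$ and an element $f\in E_c$ outside $\cl_{N'}(W\cup C_R)$ for every $W\in\mathcal W$.

Put $N''=N'/C_c$ and $J=J_1\cup C_c\cup\{f\}$. Then $J$ avoids $E_p$ and is independent in $N/\Lambda$. For $W\in\mathcal W\setminus\{\Lambda\}$, neither $W$ nor $\Lambda$ spans $f$ in $N''$. Hence
\begin{equation}\label{eq:kappa}
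\kappa_{N/J}(W)=\kappa_{N'}(W)+\mathbf 1\bigl[f\in\cl_{N''}(W\cup\Lambda)\bigr].
\end{equation}
By the choice of $I$ and privacy, $f\in\cl_{N''}(E_p\cup\Lambda)$. So $\kappa(E_p)$ increases by one.

Suppose that $\kappa(E_u)$ goes from $0$ to $1$ for some $u\in\{p,t\}$. Then $f\in\cl_{N''}(E_u\cup\Lambda)$. For $A\in\mathcal A$, either $\kappa_{N'}(E_u\cup A)$ is already $2$, or it is $1$ and increases by~\eqref{eq:kappa}. So $u$ and $J$ are as required.

Otherwise $\kappa(E_p)$ has become $2$ and $\kappa(E_t)$ is still $0$. Apply induction to $p$ in $N/J$, and add the resulting set to $J$.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:tower}}
We use induction on $a$. By (T3) and privacy, every internal node $g$ satisfies
\begin{equation}\label{eq:top}
E_g\not\subseteq\cl(C_g^-\cup O_g).
\end{equation}
So there is no tower of height $1$ when $a=0$. Let $a\ge1$ and $w=H(a-1)$.

\smallskip\noindent\textbf{Finding skew descendants.}
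Let $g$ have height at least $w$. Suppose that $\sqcap(E_t,O_g)\ge1$ for all its descendants $t$ at distance $w$. Contract $O_g$, and keep the subtree of $g$ down to distance $w$. For each internal node $u$ of this subtree, the rank of $E_u$ drops while $C_u^-$ stays independent. We obtain an $(a-1,m)$-tower of height $w$, and induction applies. So we may assume that every node $g$ of height at least $w$ has a descendant $t$ at distance $w$ with $E_t$ skew to $O_g$.

\smallskip\noindent\textbf{Claim.}
\emph{Let $s\ge1$, and let $v$ have height at least $s(w+1)$. Let $J_0,Y\subseteq O_v$ and $N=M/J_0$, and suppose $\sqcap_N(E_v,Y)=1$. Then there is $J\subseteq E_v$, independent in $N/Y$, such that $(N/J)|E_v$ has an $(s,K)$-line tree as a restriction, and its root line has local connectivity $1$ with $Y$ in $N/J$.}

\smallskip
The claim implies the lemma. To see this, let $v$ be a child of the root. By (T4), $E_v\subseteq\cl(O_v\cup C_v)$, and by (T3), $r(E_v)>|C_v|$. So $\sqcap(E_v,O_v)\ge1$. A minimal $Y\subseteq O_v$ that is not skew to $E_v$ has $\sqcap(E_v,Y)=1$. Now take $s=d$ and $J_0=\emptyset$. We prove the claim by induction on $s$.

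\smallskip\noindent\textbf{The root line.}
Let $b\le a$ be the rank of $E_v$ in $N/C_v^-$. By privacy and Fact~\ref{fact:skew}, its rank in $N/(C_v^-\cup Y)$ is $b-1$. This is positive by~\eqref{eq:top}. Choose $I\subseteq E_v$ of size $b-2$ that is independent in $N/(C_v^-\cup Y)$. In $N/(C_v^-\cup I)$, the set $E_v$ has rank two and has local connectivity $1$ with $Y$.

By (T4), we can choose $2K$ pairwise non-parallel non-loops of this matroid from $2K$ different children that avoid $I$. Let the first $K$ of them form $\Lambda$. If $s=1$, we are done with $J=C_v^-\cup I$. Otherwise denote the other $K$ elements by $e_i\in E_{g_i}$ for $i\in[K]$, and put
\[
J_1=I\cup\Bigl(C_v^-\setminus\bigcup_iC_{g_i}\Bigr),\qquad N_1=N/J_1 .
\]
Privacy of the sets $C_{g_i}$ gives the following facts in $N_1$.
\begin{itemize}[nosep]
\item $\Lambda$ is a $K$-point line and $\sqcap(\Lambda,Y)=1$.
\item $C_{g_i}$ is a basis of $E_{g_i}$ in $N_1/\Lambda$. Hence $Y,E_{g_1},\dots,E_{g_K}$ are mutually skew in $N_1/\Lambda$.
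\item $\kappa(E_{g_i})\ge1$ because of $e_i$, and $\kappa(E_{g_i}\cup E_{g_j})=2$ for $i\ne j$ because of $e_i$ and $e_j$.
\end{itemize}
From now on we contract only subsets of some $E_{g_i}$ that are independent modulo $\Lambda$. By the second fact, such a contraction changes no rank in $\Lambda\cup Y\cup\bigcup_{j\ne i}E_{g_j}$. It also preserves the mutual skewness.

\smallskip\noindent\textbf{Attaching the subtrees.}
First set $u_i=g_i$ for every $i$ with $\kappa(E_{g_i})=1$. Treat the other indices in turn. The node $g_i$ has a descendant $t$ at distance $w$ with $E_t$ skew to $O_{g_i}$ in $M$. Both $\Lambda$ and everything contracted so far lie in $O_{g_i}$, so $\kappa(E_t)=0$. Apply Lemma~\ref{lem:attach}, with $\mathcal A$ the family of sets $E_{u_j}$ chosen so far. Let $u_i$ be the resulting node, and contract the resulting set. At the end,
\[
\kappa(E_{u_i})=1\qquad\text{and}\qquad\kappa(E_{u_i}\cup E_{u_j})=2\quad\text{for }i\ne j .
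\]
No element of $E_{u_i}$ has been contracted, and $u_i$ has height at least $(s-1)(w+1)$. Apply the claim for $s-1$ to each $u_i$ in turn, with $\Lambda$ in the role of $Y$. This gives line trees $L_i\subseteq E_{u_i}$ with root lines $\Lambda_i$. The whole set contracted from $N$ is independent in $N/Y$. In the final matroid, $\kappa(\Lambda_i)=\kappa(L_i)=\kappa(E_{u_i})=1$.

\smallskip\noindent\textbf{Checking the axioms.}
We have $r(\Lambda\cup\Lambda_i)=3$. Mutual skewness gives $r(\Lambda\cup\bigcup_iL_i)=2+\sum_i(r(L_i)-1)$, which is (L3).

Let $I_i$ be a basis of $E_{u_i}$ modulo $\Lambda_i$. Since $\kappa(\Lambda_i)=\kappa(E_{u_i})$, it is independent modulo $\Lambda\cup\Lambda_i$. By skewness, $I_i\cup I_j$ is independent modulo $\Lambda\cup\Lambda_i\cup\Lambda_j$. The set $\Lambda_i\cup\Lambda_j\cup I_i\cup I_j$ spans $\Lambda$, so by Fact~\ref{fact:skew} the set $\Lambda_i\cup\Lambda_j$ already does. This completes (L2).
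\end{proofof}

\subsection{Bundles of high level contain tall towers}\label{app:levels}

We return to the process and the parameters of Section~\ref{sec:process}.

\begin{definition}[Certificate]
Let $e\in W\subseteq S$. An \emph{$h$-certificate for $e$ within $W$} is an $(a,m)$-tower of height $h$ in $M$ whose root sets $E^*$ and $C^*$ satisfy $e\in E^*\subseteq W$ and $C^*=E^*\cap C$. The tower is taken over
\[
D=C\setminus C^*,\qquad O=(S\setminus W)\cup(C\setminus C^*).
\]
\end{definition}

A certificate within $W$ is also one within any larger subset of $S$. It \emph{persists} through any round that keeps $W$ in $S$ and adds no element of $W$ to $C$, because $O$ can only shrink and $D$ can only grow. Every $e\in S\setminus C$ has a $0$-certificate within $\{e\}$.

We consider three properties of a live bundle $B$. Each holds \emph{with error $\xi$} if the elements lacking the stated certificate have weight at most $\xi\,y(B)$.
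\begin{description}[nosep]
\item[$\Cell_h$:] $B$ is partitioned into cells of weight at most $\eps\,y(B)$. Each element has an $h$-certificate within its cell.
\item[$\Whole_h$:] Each element has an $h$-certificate within $B$.
\item[$\Tail_h$:] $B$ is partitioned into intervals of its order, each of weight at most $\eps\,y(B)$. Each element has an $h$-certificate within the union of its own interval and the later ones.
\end{description}

Below, $C$, $S$ and $N$ refer to the start of a round, and $C'$ and $S'$ to its end.

\begin{lemma}\label{lem:grow}
Suppose the bundles of a group of progress $p$ satisfy $\Cell_h$ with error $\xi_p$. Let $Y_s$ be a kept stage, and let $W$ be the union of $Y_s$ and the later kept stages. After the round, every $e\in Y_s\setminus C'$ has an $(h+1)$-certificate within $W$.
\end{lemma}

\begin{proof}
\textbf{Construction.}
Let $F=(N/J_{<s})|Y_s$. It has rank at most $a$, and $Y_s$ is $(\xi_p+\eps)$-spread in $N/J_{<s}$. Choose $e_1,\dots,e_{n_0}\in Y_s$ one at a time so that:
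\begin{itemize}[nosep]
\item $e_j$ has an $h$-certificate within its cell $W_j$;
\item $W_j$ avoids $J_s\cup\{e,e_1,\dots,e_{j-1}\}$;
\item $e_j\notin\cl_N(Z\cup J_{<s})$;
\item $e_j$ is not spanned in $F$ by fewer than $r(F)$ of the earlier choices.
\end{itemize}
Each choice excludes at most a
\[
\xi_p+(n_0+k+1)\eps+(2^{n_0-1}+1)(\xi_p+\eps)\le2^{n_0+2}\xi_P<1
\]
fraction of $Y_s$, so the choices can be made.

Let $E_j^*$ and $C_j^*$ be the root sets of the $j$-th certificate, and let $O^j=(S\setminus W_j)\cup(C\setminus C_j^*)$. Join these towers under a new root with
\[
E^*=\{e\}\cup J_s\cup\bigcup_jE_j^*,\qquad C^*=J_s\cup\bigcup_jC_j^*=E^*\cap C' .
\]
We check the axioms over $D=C'\setminus C^*$ and $O=(S'\setminus W)\cup D$.

\smallskip\noindent\textbf{Old nodes.}
The cell $W_j\subseteq W$ avoids $e$, the other chosen cells, and $C'\setminus C$. Hence
\begin{equation}\label{eq:outside}
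O\cup(E^*\setminus E_j^*)\subseteq O^j .
\end{equation}
So (T1) and (T3) are inherited. In the $j$-th tower, the matroids $F_g$ were defined with $C\setminus C_j^*$ contracted. By (T1) at the roots of the other towers, the union of their sets $C_{j'}^*$ is independent modulo $E_j^*$ and the rest of $C$. So leaving these sets uncontracted does not change $F_g$. The new $D$ differs from what remains only by further contraction. Hence (T2) and (T4) are inherited too.

\smallskip\noindent\textbf{The new root.}
Let $G'$ be the union of the flats $G_{i'}$ other than the one that contains our group. Every element of $S'\setminus W$ lies in $Z$, in $G'$, or in an earlier stage. Therefore
\[
C\cup O\subseteq\cl_N\bigl(Z\cup G'\cup(J\setminus J_s)\bigr).
\]
By skewness, $J$ is independent in $N/(Z\cup G')$. So $J_s$ is independent in $M/O$. By~\eqref{eq:outside}, $\bigcup_jC_j^*$ is independent in $M/(O\cup J_s)$. Together these give (T1).

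In $N/(Z\cup G')$, the element $e_j$ is spanned by $J_{\le s}$ but not by $J_{<s}$. As $J$ is independent there, $e_j$ is not spanned by $J\setminus J_s$. Thus $e_j\notin\cl_M(C_j^*\cup O)$, which is (T3).

Finally, $F|E^*$ has rank at most $a$, and each of its proper flats contains at most $a-1$ of the $e_j$. Since $n_0>m(a-1)+m$, it satisfies (T2) and (T4). The matroid $F_{\rm root}$ arises from it by further contraction, so it satisfies them as well.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:levels}}
We show by induction on the rounds that each live bundle $B$ of nonnegative level satisfies the following, with error $\xi_{p(B)}$:
\[
\text{level }3h:\ \Cell_h;\qquad
\text{level }3h+1:\ \Cell_h\text{ and }\Whole_{h+1};\qquad
\text{level }3h+2:\ \Tail_{h+1}.
\]
Certificates persist in the bundles that are not exposed. Consider a live new bundle made from a group of progress $p<P$, and put $\xi=\xi_p$. We bound each error by $(k+3)\xi=\xi_{p+1}$. The new bundle is $(\xi+2\eps)$-spread, so its elements in $C'$, which are loops, have at most that fraction of its weight. In outcomes (a) and (b), each old bundle has less than an $\eps$ fraction of its weight.

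\smallskip\noindent\textbf{Old level $-1$.}
Outcome (c) gives a dead bundle. In the other outcomes, singleton cells give $\Cell_0$ with error $\xi+2\eps$.

\smallskip\noindent\textbf{Old level $3h$.}
At most $k$ elements of each old bundle are added to $C$. So certificates persist in all but $k$ of its cells, and $\Cell_h$ holds with error $\xi+k\eps$. Lemma~\ref{lem:grow} gives $\Whole_{h+1}$ with error $\xi+2\eps$.

\smallskip\noindent\textbf{Old level $3h+1$.}
Outcome (c) is handled as in the previous case. In outcome (a), Lemma~\ref{lem:grow} gives $\Tail_{h+1}$ with error $\xi+2\eps$, with the stages as intervals. In outcome (b), take the old bundles as cells. Their $(h+1)$-certificates persist, except in the one bundle that contains $J_s$. So $\Cell_{h+1}$ holds with error $\xi+\eps$.

\smallskip\noindent\textbf{Old level $3h+2$.}
Suppose an old bundle $B$ contains some $J_s$, and let $f$ be the last element of $J_s$. Since $J_s$ was chosen greedily, all elements of $B$ before $f$ lie in $\cl_N(Z\cup(J_{\le s}\setminus\{f\}))$. This flat does not contain $B$, so these elements have at most a $\xi$ fraction of its weight. Certificates persist in all intervals after that of $f$. So every old bundle that is kept still satisfies $\Tail_{h+1}$, with error $2\xi+\eps$. This settles outcome (c). In outcomes (a) and (b), taking the old bundles as cells gives $\Cell_{h+1}$ with the same error.

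\smallskip
By the level rule, a live bundle that first violates (I2) has level exactly $3H$. By the above, it satisfies $\Cell_H$ with error at most $\xi_P<1$. So $M$ has an $(a,m)$-tower of height $H$. By Lemma~\ref{lem:tower}, $M$ has a $(d,K)$-line tree as a minor. This is impossible, since $\cM$ is minor-closed and contains no such matroid.
\end{proofof}

\end{document}
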